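\documentclass{article}
\usepackage[a4paper, margin=1.5in]{geometry}
\usepackage{microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{foldagain}{Lemma~\ref{lem:fold}}
\newcommand{\cost}{\mathrm{cost}}

\title{A Short Proof of the Tight 4/3 Approximation for Capacitated Vehicle Routing in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In {\sc Capacitated Vehicle Routing}, vehicles of bounded capacity leave a depot to meet the demands of clients, and the goal is to minimize the distance they travel. For trees with splittable demands, Becker~\cite{becker} gave a polynomial-time algorithm whose cost is at most $4/3$ times a natural lower bound, and no smaller factor is possible against that bound. We give a short, self-contained proof of this theorem. The proof is an induction that replaces two sibling leaves by one, and it rests on a single lemma with two cases. The resulting algorithm needs only a linear number of arithmetic operations.
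\end{abstract}

\section{Intro}

A vehicle that makes deliveries can carry only so much before it must return to reload. Planning its trips means deciding which clients should share a load, and this is hard even when the road network is a tree. We study the following formulation.

The input is a tree $T=(V,E)$ with a \emph{depot} $r\in V$, edge lengths $l:E\rightarrow\mathbb{Z}^{\geq 0}$, demands $d:V\rightarrow\mathbb{Z}^{\geq 0}$, and a capacity $Q>0$. Vertices of positive demand are \emph{clients}. A \emph{tour} is a closed walk through $r$ that \emph{covers} at most $Q$ units of demand at the vertices it visits. {\sc Capacitated Vehicle Routing} asks for tours of least total length that together cover all of the demand. Throughout, demands are \emph{splittable}: several tours may share the demand of one client.

The problem is NP-hard~\cite{labbe}. Hamaguchi and Katoh~\cite{hamaguchi} obtained a lower bound, $LB$, by counting for each edge the number of vehicles needed to carry the demand beyond it, and they showed how to find a solution of cost at most $\frac32 LB$. Asano, Katoh, and Kawashima~\cite{asano} lowered the factor to $(\sqrt{41}-1)/4$. They also found a limit to the approach, which we quote only for context.

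\begin{lemma}[\cite{asano}]\label{lem:tight}
For every $\varepsilon>0$, some tree instance has optimal cost greater than $(\frac43-\varepsilon)LB$.
\end{lemma}

Becker~\cite{becker} closed the gap with the following theorem. Our contribution is a much simpler proof of it.

\begin{theorem}[\cite{becker}]\label{thm:main}
For {\sc Capacitated Vehicle Routing} in trees, a solution of cost at most $\frac43 LB$, and hence a $4/3$-approximation, can be found in polynomial time.
\end{theorem}

The capacity is arbitrary, and our running time is polynomial even when the capacity and the demands are written in binary.

\subsection{Related Work}

The closest work is Becker's proof~\cite{becker}, which builds on~\cite{hamaguchi,asano} and is the only earlier proof of the bound $\frac43 LB$ that we know. It reshapes the tree with five operations that preserve $LB$, classifies the branches that survive, and repeatedly removes a set of tours whose cost is at most $4/3$ times the resulting drop in $LB$. Certain branches of unbounded depth, the \emph{long $p$-chains}, are postponed. They are later covered, in sibling pairs or at the root, by sequences of tours called \emph{cascades}.

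Subsequent work on trees compares with the optimum directly. Becker and Paul~\cite{beckerpaul} gave an approximation scheme that slightly exceeds the capacity, and Jayaprakash and Salavatipour~\cite{js} gave one that runs in quasi-polynomial time. Mathieu and Zhou~\cite{mz} then obtained a polynomial-time approximation scheme for unit demands, which extends to splittable demands in time polynomial in $|V|$ and $Q$. These schemes achieve better ratios through considerably longer arguments, and their guarantees do not bound the cost by $\frac43 LB$. For unsplittable demands in trees, the best possible ratio is $1.5+\varepsilon$ unless $\mathrm{P}=\mathrm{NP}$~\cite{mzunsplit}.

\subsection{Techniques}

From~\cite{hamaguchi,asano,becker} we keep the lower bound and the idea of paying for tours with the drop in that bound. The preprocessing and the two elementary operations of Section~\ref{sec:prelim} are also taken from~\cite{asano,becker}. One of these operations merges two sibling leaves whose demands fit in one vehicle.

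The new step, which we call a \emph{fold}, merges two sibling leaves whose demands do \emph{not} fit in one vehicle. There are two natural ways to serve such a pair, and both appear in~\cite{becker}: give each leaf its own tour, or fill one vehicle and leave the overflow to another. The earlier algorithms commit to their tours before they solve the rest of the instance. We choose afterwards. The pair is replaced by an artificial leaf that holds the overflow, and the smaller instance is solved first. If one tour serves the artificial leaf, then that tour takes the overflow. If several tours serve it, then we cancel their visits and put the savings toward two separate tours. The length of the artificial edge is set so that the two outcomes obey the same cost bound.

Since any two sibling leaves can now be merged, there are no branches to classify and no chains or cascades. The general pattern of recursing on a modified instance and then repairing the solution is familiar from the local-ratio method~\cite{localratio} and from vertex folding for {\sc Vertex Cover}~\cite{folding}, from which we borrow the name.

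\section{Preliminaries}\label{sec:prelim}

Root $T$ at $r$. We write $T_v$ for the subtree rooted at $v$, $d(T_v)$ for its total demand, and $P[v,r]$ for the path from $v$ to $r$, whose length is $l(P[v,r])$. A \emph{leaf} is a non-root vertex without children. For a leaf $x$, let $w(x)$ be the length of the edge joining $x$ to its parent.

A tour \emph{serves} a client if it covers a positive amount there. We describe a tour only by the amounts it covers, and route it by depth-first search. Its cost is then twice the total length of the union of the paths from $r$ to the clients it serves. Tours that serve nobody are discarded, and identical tours may be listed once with a multiplicity. The total cost of a solution $S$ is $\cost(S)$.

\subsection{Lower Bound}\label{sec:lb}

Let $e$ be the edge from a vertex $v$ to its parent. Its \emph{traffic} is $f(e)=\lceil d(T_v)/Q\rceil$. In any solution at least $f(e)$ tours enter and leave $T_v$, so every solution of an instance $I$ costs at least
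$$LB(I)=2\sum_{e\in E} l(e)f(e).$$

Call an instance \emph{normal} if every leaf has demand in $(0,Q]$ and no other vertex has demand. It suffices to prove Theorem~\ref{thm:main} for normal instances. Indeed, for each client $v$, take $\lceil d(v)/Q\rceil-1$ tours that each cover $Q$ units at $v$, and remove the demand they cover. Each such tour lowers the traffic by one along $P[v,r]$, so its cost equals the drop in $LB$. Move the remaining demand of $v$ to a new leaf, attached to $v$ by an edge of length zero. Finally, delete every non-root vertex $v$ with $d(T_v)=0$. The last two steps affect neither $LB$ nor the cost of any tour, and they leave a normal instance with at most $2|V|$ vertices.

\subsection{Safe Operations}

Each of the following operations turns a normal instance into a normal instance with one vertex fewer.

\begin{itemize}
\item {\bf Splice}: Suppose a leaf $x$ is the only child of a vertex $v\neq r$. Delete $v$, and join $x$ to the parent of $v$ by an edge as long as the two deleted edges together.
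\item {\bf Unite}: Suppose $x$ and $y$ are leaves with parent $v$, and $d(x)+d(y)\leq Q$. Replace them by one leaf $z$ with parent $v$, where
$$d(z)=d(x)+d(y),\qquad w(z)=w(x)+w(y).$$
\end{itemize}

These operations are \emph{safe} in the following sense.

\begin{lemma}\label{lem:safe}
If a splice or a unite turns $I$ into $I'$, then $LB(I)=LB(I')$, and any solution of $I'$ can be converted into a solution of $I$ of no greater cost.
\end{lemma}
\begin{proof}
Both operations replace two edges of traffic one by a single edge of traffic one and the same total length, and they change no other traffic. So $LB$ is unchanged. A splice does not change the cost of any tour. To undo a unite, take the demand covered at $z$ and assign $d(x)$ of it to $x$ and the rest to $y$. A tour that used the edge to $z$ now uses one or both of the edges to $x$ and $y$, which costs no more.
\end{proof}

\section{Algorithm}

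The algorithm shrinks the tree to a star, solves the star, and then undoes its operations in reverse order. It needs one more operation, for sibling leaves that cannot be united (see Figure~\ref{fig:fold}).

\begin{itemize}
\item {\bf Fold}: Suppose $x$ and $y$ are leaves with parent $v$, and $d(x)+d(y)>Q$. Let $a=l(P[v,r])$ and $m=\min\{a,w(x),w(y)\}$. Replace $x$ and $y$ by one leaf $z$ with parent $v$, where
$$d(z)=d(x)+d(y)-Q,\qquad w(z)=a-m.$$
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,inner sep=0pt,minimum size=5mm}]
\node[vx] (r) at (0,2.4) {$r$};
\node[vx] (v) at (0,1.2) {$v$};
\node[vx] (x) at (-0.9,0) {$x$};
\node[vx] (y) at (0.9,0) {$y$};
\draw[dashed] (r) -- node[right] {$a$} (v);
\draw (v) -- node[left] {$w(x)$} (x);
\draw (v) -- node[right] {$w(y)$} (y);
\node at (-0.9,-0.6) {$d(x)$};
\node at (0.9,-0.6) {$d(y)$};
\draw[->,thick] (2.2,1.2) -- (3.4,1.2);
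\node[vx] (r2) at (5,2.4) {$r$};
\node[vx] (v2) at (5,1.2) {$v$};
\node[vx] (z) at (5,0) {$z$};
\draw[dashed] (r2) -- node[right] {$a$} (v2);
\draw (v2) -- node[right] {$a-m$} (z);
\node at (5,-0.6) {$d(x)+d(y)-Q$};
\end{tikzpicture}
\caption{\label{fig:fold} A fold. Demands are written under the leaves. The rest of the tree is unchanged and is not drawn.}
\end{figure}

When a normal instance is folded, $w(z)\geq 0$ and $0<d(z)\leq\min\{d(x),d(y)\}$. So the result is again a normal instance with one vertex fewer. The next lemma, proved in Section~\ref{sec:folds}, says that the drop in $LB$ pays for undoing the fold.

\begin{lemma}\label{lem:fold}
If a fold turns a normal instance $I$ into $I'$, then any solution $S'$ of $I'$ can be converted, by adding at most two tours and modifying those that serve $z$, into a solution $S$ of $I$ with
$$\cost(S)-\cost(S')\leq\tfrac43\big(LB(I)-LB(I')\big).$$
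\end{lemma}

The theorem now follows by induction.

\begin{mainagain}
For {\sc Capacitated Vehicle Routing} in trees, a solution of cost at most $\frac43 LB$, and hence a $4/3$-approximation, can be found in polynomial time.
\end{mainagain}
\begin{proof}
By Section~\ref{sec:lb} we may assume that the instance $I$ is normal. We use induction on its number $n$ of vertices. If every leaf is a child of $r$, then one tour per leaf gives a solution of cost exactly $LB(I)$.

Otherwise, take a leaf with the most edges on its path to $r$, and let $v\neq r$ be its parent. All children of $v$ are leaves. If there is just one, splice. If there are more, pick any two and unite or fold them, according to their total demand. By induction, we obtain a solution $S'$ of the resulting instance $I'$ with $\cost(S')\leq\frac43 LB(I')$. Lemma~\ref{lem:safe} or Lemma~\ref{lem:fold} converts $S'$ into a solution $S$ of $I$ with
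$$\cost(S)\leq\cost(S')+\tfrac43\big(LB(I)-LB(I')\big)\leq\tfrac43 LB(I).$$

There are fewer than $n$ operations and $O(n)$ tours, and each operation is performed and undone in polynomial time. The numbers also stay small. Demands never exceed $Q$, and no operation changes the distance from $r$ to a surviving non-leaf vertex, so each fold adds at most the original total edge length to the tree.
\end{proof}

\section{Resolving Folds}\label{sec:folds}

\subsection{Proof of Lemma~\ref{lem:fold}}

We repeat the statement and keep the notation from the definition of a fold.

\begin{foldagain}
If a fold turns a normal instance $I$ into $I'$, then any solution $S'$ of $I'$ can be converted, by adding at most two tours and modifying those that serve $z$, into a solution $S$ of $I$ with
$$\cost(S)-\cost(S')\leq\tfrac43\big(LB(I)-LB(I')\big).$$
\end{foldagain}
\begin{proof}
Name the leaves so that $w(x)\leq w(y)$, and let $W=w(x)+w(y)$. The fold removes exactly $Q$ units of demand from $T_v$, so the traffic of each edge of $P[v,r]$ drops by exactly one. The edges to $x$, $y$, and $z$ have traffic one, and no other edge is affected. Hence
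$$LB(I)-LB(I')=2\big(a+W-w(z)\big)=2(W+m).$$
Since $2m\leq W$, we have $W+2m\leq\frac43(W+m)$. It is therefore enough to obtain $S$ from $S'$ at an extra cost of at most $2(W+2m)$.

\medskip
\noindent\emph{Case (i): at least two tours serve $z$, or $m=a$.}
Remove $z$ from every tour that serves it. Each of these tours saves at least $2w(z)=2(a-m)$, so under either hypothesis the total saving is at least $4(a-m)$. Add one tour that covers all of $d(x)$ and another that covers all of $d(y)$. These two tours cost $2(2a+W)$, so the extra cost is at most
$$2(2a+W)-4(a-m)=2(W+2m).$$

\noindent\emph{Case (ii): exactly one tour serves $z$, and $m<a$.}
Here $m=w(x)$. Let that tour cover its $d(z)$ units at $x$ instead of at $z$. Its load stays the same, and its cost changes by $2w(x)-2w(z)=2m-2(a-m)$. The demand left at $x$ and $y$ is $d(x)+d(y)-d(z)=Q$, so one new tour of cost at most $2(a+W)$ covers it. The extra cost is at most
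\[2(a+W)+2m-2(a-m)=2(W+2m).\qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Linear-Time Implementation}

The algorithm can be carried out with $O(|V|)$ arithmetic operations. Normalization takes one division per client, and all distances from $r$ are computed once. Then visit the non-leaf vertices other than $r$ in postorder. When $v$ is visited, all of its children are leaves, so we merge them two at a time and splice when one remains. Each operation takes constant time.

To undo the operations, store at each leaf the tours that serve it and the amounts they cover there. No leaf is ever served by more than two tours. This holds for the star. Undoing a splice changes no amounts, undoing a unite serves $x$ and $y$ only with tours that served $z$, and undoing a fold serves $x$ and $y$ with two tours in all. No other leaf is affected. Each operation is therefore undone in constant time, and a final pass groups the stored amounts by tour.

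\end{document}
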